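\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Vaccine Effects and Effective Sample Size in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vaccinating one person can protect another by preventing the first person's illness (the contagion effect) or by making that illness less transmissible (the infectiousness effect). Ogburn and VanderWeele proposed tests for these effects that retain only widely separated pairs from a network. They left open the effective sample size of a network and how to use all of its data. We estimate the effects themselves from a single outbreak, using every tie, with finite-sample error bounds on every network. For a network with degrees $d_i$, the effective sample sizes are $(\sum d_i)^2/\sum d_i^2$ for contagion and $\sum d_i$ for infectiousness. We prove the corresponding lower bounds on every network. Under a parametric transmission model with a bounded reproduction number, our estimators attain the first bound on every network. They attain the second up to a logarithmic factor, which appears only when the adjacency matrix has a dominant eigenvalue. Without a parametric model, both effects can be estimated at the root-$n$ rate on networks with comparable degrees, however dense. We also give a finite-sample test for infectiousness that is valid whatever the strength of transmission.
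\end{abstract}

\section{Introduction}

The effect of one person's vaccination on a contact's illness has two components. The vaccinated person may avoid the disease, and so have nothing to pass on, or may get the disease in a less transmissible form. \citet{VTH} defined these \emph{contagion} and \emph{infectiousness} effects for independent households of size two.

\citet{OV} took the problem to a single social network. They select alter--ego pairs whose neighborhoods neither overlap nor touch, and adjust for the illnesses of each pair's contacts. Their main results state that the residuals of two correctly specified generalized linear models (GLMs) are then uncorrelated across pairs. This leads to tests based on modified effects, but not to estimates of the original effects. It also discards most of the data. Their simulated network of $10{,}000$ nodes yields $581$ pairs, and any network of diameter at most three yields one. They name two problems for future work: finding the effective sample size of a network, and developing methods that use all of its information.

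We address both problems for the original, unmodified effects. For a network with degrees $d_1,\dots,d_n$, put
\begin{equation}\label{ess}
n_C=\frac{(\sum_i d_i)^2}{\sum_i d_i^2},\qquad n_I=\sum_i d_i .
\end{equation}
Our main result (Result \ref{main}) bounds the errors in the contagion and infectiousness effects by constant multiples of $n_C^{-1/2}$ and $n_I^{-1/2}$, plus a product of the errors of two working models. It places no condition on the network. It assumes instead that a reproduction number is bounded, at a level that may exceed one. Result \ref{lower} shows that neither leading term can be improved on any network. Result \ref{nonpar} dispenses with parametric models, and Result \ref{test} gives a test whose validity needs no bound on transmission. Result \ref{need} shows by counterexample that the bound on transmission and the conditions on the working models cannot simply be dropped from the estimation result.

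\section{Social networks and outbreaks}

Several methods for causal inference from one network are now available. \citet{vdL} treats longitudinal data with bounded degrees. \citet{OSDV} allow the maximum degree to grow more slowly than $\sqrt n$ for a treatment given at one time. \citet{TFS} use a Markov random field, and \citet{WX} study mediation with network-dependent data. For infectious outcomes, \citet{CLC} and \citet{CKC} identify contagion and infectiousness effects from onset times in independent pairs and clusters. Martingale methods for transmission models are long established \citep{Becker,Kenah}, but their usual targets are the parameters of a hazard model.

The closest rate result is that of \citet{LWa}. They estimate an indirect effect in a one-period randomized experiment, with anonymous interference on a low-rank graphon. Expressed per tie, their rate is $n_I^{-1/2}$. \citet{KHS} and \citet{KA} develop minimax theory for the design of network experiments. Our problem differs from these in three ways. The estimands are nested counterfactuals. Vaccination is not randomized \emph{among those who fall ill}, even in a trial. And illness travels along chains of ties, so that an outcome can depend on distant nodes. We know of no earlier optimal rates for the contagion and infectiousness effects in this setting.

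We use several existing ideas. Splitting a treatment into components follows \citet{RR}. Our estimator has the form of the doubly robust estimator of an effect on the treated \citep{Hahn}; see \citet{TS} for related estimators in mediation analysis. We control dependence with an interdependence matrix \citep{Dob,Kul}. \citet{LWb} use a similar device for network dynamics under a contraction condition, which we do not need. The quantity $n_C$ is the effective sample size of \citet{Kish} for weights $d_i$.

\section{Infectiousness and contagion in a single outbreak}

\subsection{Notation and assumptions}

We condition throughout on baseline covariates and on the network, which is undirected and has no loops or isolated nodes. Let $A$ be its adjacency matrix, $\lambda$ the largest eigenvalue of $A$, and $M=\sum_i d_i=n_I$ the number of ordered ties. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. Thus $n_C^{-1/2}=\|d\|/M$ and
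\begin{equation}\label{graph}
\max_i d_i\le\lambda^2\le M\le\|d\|^2 .
\end{equation}

The vaccination indicators $V_i$ are independent, with $p_i(v)=P(V_i=v)$ and $p_i=p_i(1)$. We take these probabilities as known until Section \ref{relax}. Let $T_i$ be the day on which $i$ falls ill. As in \citet{OV}, illness occurs at most once and its onset is observed. A transmission from a person with onset on day $t$ appears between days $t+b$ and $t+s$, where $1\le b\le s$. We observe days $0,\dots,\tau+s$, and call $a$ a \emph{case} if $T_a\le\tau$. We do not observe who infected whom.

The \emph{record} $H_i^t$ is $(T_i,V_i)$ if $T_i\le t$ and is empty otherwise. All records in $H^{-1}$ are empty. A person who has not yet been ill falls ill on day $t$ when an independent uniform variable is smaller than
\[
h_i^t(V_i,H^{t-1})<1 .
\]
The hazards $h_i^t$ are unknown and may differ across people and days. We call the collection of hazards a \emph{mechanism}. This model says that there are no unmeasured common causes, and that a person's vaccination affects others only once that person has been ill.

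The joint probability of $(V,H^{t-1})$ is a product of one factor per person, and the vaccination of a person with an empty record appears only in that person's factor. Such vaccinations are therefore independent given $H^{t-1}$. It follows that $H^t$ is a Markov chain whose coordinates are updated independently. Given $H^{t-1}=x$, an empty record $i$ becomes $(t,v)$ with probability
\begin{equation}\label{q}
q_i^t(v\mid x)=\frac{p_i(v)\,h_i^t(v,x)\prod_{r<t}\{1-h_i^r(v,x^{r-1})\}}
{\sum_{v'}p_i(v')\prod_{r<t}\{1-h_i^r(v',x^{r-1})\}},
\end{equation}
where $x^{r-1}$ is $x$ with the onsets after day $r-1$ erased. We make two assumptions.

\begin{description}
\item[(A1)] For some $\eta>0$, we have $\eta\le p_i\le1-\eta$ and $q_i^t(1\mid x)\le(1-\eta)\{q_i^t(0\mid x)+q_i^t(1\mid x)\}$ for all $i,t,x$.
\item[(A2)] There is a nonnegative matrix $W$ with $\|W\|\le R$ such that
\[
\textstyle\sum_v|q_i^t(v\mid x)-q_i^t(v\mid x')|\le W_{ij}
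\]
whenever record $i$ is empty and $x,x'$ differ only in record $j\ne i$.
\end{description}

Assumption (A1) is a positivity condition. In (A2), $W_{ij}$ bounds the influence of $j$ on $i$, so $R$ plays the role of a reproduction number. If hazards depend only on contacts' records, we can always take $W=2A$. Hence (A2) is automatic for such hazards when degrees are bounded.

Dense networks are also covered. Suppose that infectious contacts transmit independently, for a fixed number of days, with daily probability at most $\beta\le1/2$. Changing one contact's record then changes $\log(1-h_i^r)$ by $O(\beta)$ on a bounded number of days. By \eqref{q} we can take $R=O(\beta\lambda)$, whatever the value of $\tau$.

\subsection{Identification}

For an alter $a$ and an ego $e$ who share a tie, the outcome is the indicator that $a$ is a case and $T_a+b\le T_e\le T_a+s$. Let $Y_{ae}(v,v')$ be this outcome when $V_a$ is set to $v'$ in $a$'s own hazard and to $v$ in $a$'s record. The alter then falls ill when he or she would have under vaccination status $v'$, and transmits as a person of status $v$. This is the nested counterfactual of \citet[Section 4]{OV}, with the day of onset carried along as part of the mediator. Averaging over all ties, define
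\[
\psi(v,v')=\frac1M\sum_{a,e}A_{ae}\,E\,Y_{ae}(v,v'),\qquad
\theta_C=\psi(0,1)-\psi(0,0),\qquad \theta_I=\psi(1,1)-\psi(0,1).
\]
These are the contagion and infectiousness effects on the difference scale. On the ratio scale they are $Con=\psi(0,1)/\psi(0,0)$ and $Inf=\psi(1,1)/\psi(0,1)$.

We reveal the data one record at a time. At \emph{step} $(t,j)$ we learn $H_j^t$, and $\F_{t,j}$ is generated by $H^{t-1},H_1^t,\dots,H_j^t$. A quantity $u_a$ attached to cases is \emph{predictable} if on $\{T_a=t\}$ it equals an $\F_{t,a-1}$-measurable variable. It is \emph{adapted} if the same holds with $\F_{t,a}$. From now on, sums and norms of such quantities run over cases.

For a case with $T_a=t$, define
\[
Z_a=\sum_eA_{ae}\,y_e^t,\quad y_e^t=1\{t+b\le T_e\le t+s\},\qquad
\pi_a=\frac{q_a^t(1\mid H^{t-1})}{q_a^t(0\mid H^{t-1})+q_a^t(1\mid H^{t-1})}.
\]
Thus $Z_a$ counts the contacts who fall ill in $a$'s window, and $\pi_a$ is the probability that this case is vaccinated. Write $\pi_a(1)=\pi_a$ and $\pi_a(0)=1-\pi_a$. Let $\mu_a(v)$ be the expectation of $Z_a$ when the chain is continued from $\F_{t,a-1}$ with $a$'s record set to $(t,v)$. Both $\pi_a$ and $\mu_a(v)$ are predictable. Put
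\[
\Psi(v,v')=\frac1M\sum_a\frac{\pi_a(v')}{p_a(v')}\,\mu_a(v),\qquad
\Theta_C=\Psi(0,1)-\Psi(0,0),\qquad\Theta_I=\Psi(1,1)-\Psi(0,1).
\]
We call $\Theta_C$ and $\Theta_I$ the \emph{outbreak-specific} effects, since they average over the cases that actually occurred.

\begin{result}\label{ident}
$\psi(v,v')=E\,\Psi(v,v')$ for all $v,v'$.
\end{result}

\begin{proof}
Fix $a$ and consider the intervention defining $Y_{ae}(v,v')$. Until $a$'s record is written, the process has its observed law conditional on $V_a=v'$. Afterwards the other records evolve according to \eqref{q}, with $a$'s record equal to $(T_a,v)$. Therefore
\[
\sum_eA_{ae}E\,Y_{ae}(v,v')=\frac{E[1\{T_a\le\tau,V_a=v'\}\mu_a(v)]}{p_a(v')}
=\frac{E[1\{T_a\le\tau\}\pi_a(v')\mu_a(v)]}{p_a(v')},
\]
where the last equality holds because $\mu_a(v)$ is predictable.
\end{proof}

\section{Infectiousness and contagion in arbitrary networks}

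\subsection{Estimation}

Let $K_0=(1+R)^s$. Before seeing the outbreak, fix two lists of working models, each with at most $N$ members. A member of the list $\Pi$ gives predictable values $\pi'_a\in[0,1-\eta]$. A member of the list $\M$ gives predictable values $m_a(0),m_a(1)$ with $|m_a(1)-m_a(0)|\le K_0\sqrt{d_a}$. The $\pi$ and $\mu$ of any mechanism satisfying (A1) and (A2) qualify, by \eqref{mudiff} below. Write $m(V)$ for the vector with entries $m_a(V_a)$. The procedure is as follows.
\begin{enumerate}
\item Choose $\hat\pi\in\Pi$ to minimize $\|V-\pi'\|$ over the cases.
\item Choose $\hat m\in\M$ to minimize $\|Z-m(V)\|$.
\item Estimate the infectiousness effect by
\[
\hat\theta_I=\frac1M\sum_a\frac{V_a-\hat\pi_a}{p_a(1-\hat\pi_a)}\{Z_a-\hat m_a(0)\}.
\]
\item Put $\hat\psi(v,v)=M^{-1}\sum_a1\{V_a=v\}Z_a/p_a(v)$, and estimate the contagion effect by $\hat\theta_C=\hat\psi(1,1)-\hat\psi(0,0)-\hat\theta_I$.
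\end{enumerate}
No case is discarded and the sample is not split. Neither list has to contain the truth. We measure their size and accuracy by
\[
\kappa=\log(2N),\qquad B_\pi^2=\min_{\pi'\in\Pi}E\|\pi'-\pi\|^2,\qquad
B_\mu^2=\min_{m\in\M}E\|m(V)-\mu(V)\|^2,
\]
and we set
\[
\rho=\frac{(\sqrt\kappa+B_\pi)(\lambda\sqrt\kappa+B_\mu)}{M}.
\]

\begin{result}\label{main}
Under (A1) and (A2), on every network and for every $\tau$,
\[
E|\hat\theta_I-\Theta_I|\le C\,(n_I^{-1/2}+\rho),\qquad
E|\hat\theta_C-\Theta_C|\le C\,(n_C^{-1/2}+\rho),
\]
and $E|\hat\psi(v,v)-\Psi(v,v)|\le Cn_C^{-1/2}$. The constant $C$ depends only on $\eta$, $R$ and $s$. The same bounds hold for the population quantities $\theta_I$, $\theta_C$ and $\psi(v,v)$, with a constant that depends also on $\tau$.
\end{result}

Given upper bounds on $R$, $B_\pi$ and $B_\mu$, Markov's inequality turns these bounds into finite-sample confidence intervals.

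The ratio scale follows at once. Put $\hat\psi(0,1)=\hat\psi(1,1)-\hat\theta_I$ and plug in. If $\psi(0,0)$ and $\psi(0,1)$ are bounded away from zero and $n_C^{-1/2}+\rho\to0$, the error for $Con$ is $O_P(n_C^{-1/2}+\rho)$. Since $Inf=1+\theta_I/\psi(0,1)$, the error for $Inf$ is $O_P(n_I^{-1/2}+|Inf-1|\,n_C^{-1/2}+\rho)$.

\subsection{Justification for the use of all ties}

The proof rests on two kinds of residual: $V_a-\pi_a$ and $\varepsilon_a=Z_a-\mu_a(V_a)$. The first kind is uncorrelated across all cases. The second is correlated, but its correlations largely cancel when the weights have conditional mean zero. That cancellation produces the faster rate for infectiousness.

Say that $S$ is \emph{controlled by} $Q\ge0$ if $E\exp(zS-z^2Q/2)\le1$ for all real $z$. Recall Hoeffding's lemma \citep{Hoeff}: a centered variable $X$ with values in an interval of length $\ell$ has $Ee^{zX}\le e^{z^2\ell^2/8}$. Below, $C$ depends only on $\eta,R,s$, and $C_\tau$ depends also on $\tau$. All statistics take finitely many values.

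\begin{lemma}\label{select}
If $S$ is controlled by $Q$, then $ES=0$ and $ES^2\le EQ$. If $S_k$ is controlled by $Q_k$ for $k=1,\dots,N$, then $E|S_{\hat k}|\le(2\kappa\,EQ_{\hat k})^{1/2}$ for every random index $\hat k$.
\end{lemma}

\begin{proof}
For the first claim, expand at $z=0$. For $z>0$, Jensen's inequality gives $E\max_k(z|S_k|-z^2Q_k/2)\le\log(2N)$. Hence $E|S_{\hat k}|\le\kappa/z+zEQ_{\hat k}/2$. Now minimize over $z$.
\end{proof}

\begin{lemma}\label{vres}
For predictable $u$, the sum $\sum_au_a(V_a-\pi_a)$ is controlled by $\|u\|^2/4$. The residuals $1\{T_a\le\tau\}(V_a-\pi_a)$ are uncorrelated across individuals.
\end{lemma}

\begin{proof}
Given $\F_{t,a-1}$ and $T_a=t$, the variable $V_a$ is Bernoulli with mean $\pi_a$. So the terms $1\{T_a=t\}(V_a-\pi_a)$ are martingale differences along the steps. Apply Hoeffding's lemma at each step at which a case appears.
\end{proof}

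Say that a function $f$ of the records has \emph{coefficients} $c\in[0,\infty)^n$ if changing record $j$ alone changes $f$ by at most $c_j$. Let $J=I+W$ and $K=J^s$. Then $\|K\|\le K_0$, and $J^k\le K$ entrywise for $0\le k\le s$.

\begin{lemma}\label{prop}
Let $f$ have coefficients $c$, and let $r\le t$. Then $x\mapsto E[f(H^t)\mid H^r=x]$ has coefficients $(J^\top)^{t-r}c$. The increment of $E[f(H^t)\mid\F_{r,j}]$ at step $(r,j)$ lies, given the past, in an interval of length $\{(J^\top)^{t-r}c\}_j$. Consequently $\operatorname{Var}f(H^t)\le C_\tau\|c\|^2$ for $t\le\tau+s$.
\end{lemma}

\begin{proof}
If $x$ and $x'$ differ only in record $j$, the laws of the next value of record $i$ differ by at most $J_{ij}$ in total variation. Couple the two updates coordinate by coordinate. The expectations of $f$ one day later then differ by at most $\sum_ic_iJ_{ij}$. Induction gives the first claim.

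The coordinates of $H^r$ are independent given $H^{r-1}$. Fixing the first $j-1$ of them and averaging over the last $n-j$ gives the second claim. Summing the variances of the increments gives the third.
\end{proof}

In particular, $\bar y_e^t(x)=E[y_e^t\mid H^t=x]$ has coefficients $(K_{ej})_j$. Cauchy--Schwarz now gives
\begin{equation}\label{mudiff}
|\mu_a(1)-\mu_a(0)|\le\sum_eA_{ae}K_{ea}\le K_0\sqrt{d_a}.
\end{equation}

\begin{lemma}\label{zres}
Let $u$ be adapted. Then $\sum_au_a\varepsilon_a$ is controlled by $C\,\Gamma$, where
\[
\Gamma=\sum_{t\le\tau}\|G^t\|^2,\qquad
G_e^t=\max_j\Big|\sum_{a\le j:\,T_a=t}A_{ae}u_a\Big| .
\]
Moreover:
\begin{enumerate}
\item[(i)] $\Gamma\le\lambda^2\|u\|^2$;
\item[(ii)] if $|u_a|\le1$, then $\Gamma\le\|d\|^2$;
\item[(iii)] if $|u_a|\le1$ and $E[1\{T_a=t\}u_a\mid\F_{t,a-1}]=0$ for all $a$ and $t\le\tau$, then $E\Gamma\le4M$.
\end{enumerate}
\end{lemma}

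\begin{proof}
Let $\delta_{rj}y_e^t=E[y_e^t\mid\F_{r,j}]-E[y_e^t\mid\F_{r,j-1}]$. On $\{T_a=t\}$, the residual $\varepsilon_a$ is the sum of $\sum_eA_{ae}\delta_{rj}y_e^t$ over the steps $(r,j)$ after $(t,a)$ with $r\le t+s$. So $\sum_au_a\varepsilon_a$ is a martingale whose increment at step $(r,j)$ is
\[
\sum_{t=r-s}^{r}\ \sum_e\Big(\sum_{a:\,T_a=t,\ (t,a)\text{ before }(r,j)}A_{ae}u_a\Big)\delta_{rj}y_e^t ,
\]
with $t$ restricted to $0,\dots,\tau$. The inner sum is $\F_{r,j-1}$-measurable and is at most $G_e^t$ in absolute value. By Lemma \ref{prop}, the increment lies in an interval of $\F_{r,j-1}$-measurable length $\ell_{rj}\le\sum_{t=r-s}^r(K^\top G^t)_j$. Therefore
\[
\sum_{r,j}\ell_{rj}^2\le(s+1)^2\sum_t\|K^\top G^t\|^2\le(s+1)^2K_0^2\,\Gamma,
\]
and Hoeffding's lemma gives the first claim.

For (i), $G^t$ is entrywise at most $A$ times the vector $(|u_a|1\{T_a=t\})_a$. For (ii), $\sum_tG_e^t\le d_e$. For (iii), Doob's maximal inequality gives $E(G_e^t)^2\le4\sum_aA_{ae}P(T_a=t)$, and we sum over $t$ and $e$.
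\end{proof}

\begin{proof}[Proof of Result \ref{main}]
Put $\alpha_\pi=\sqrt\kappa+B_\pi$, $\alpha_\mu=\lambda\sqrt\kappa+B_\mu$ and $r_a(v)=\hat m_a(v)-\mu_a(v)$. Let $\pi^*$ and $m^*$ attain the minima defining $B_\pi$ and $B_\mu$. When a sum involves $\hat\pi$ or $\hat m$, we apply Lemma \ref{vres} or \ref{zres} to each fixed member of the list, and then apply Lemma \ref{select}.

\emph{Step 1: the fitted models.} The definition of $\hat\pi$ gives
\begin{equation}\label{basic}
\|\hat\pi-\pi\|^2\le\|\pi^*-\pi\|^2+2\sum_a(V_a-\pi_a)(\hat\pi_a-\pi_a)-2\sum_a(V_a-\pi_a)(\pi_a^*-\pi_a).
\end{equation}
The last sum has mean zero. So $X=E\|\hat\pi-\pi\|^2$ satisfies $X\le B_\pi^2+C\sqrt{\kappa X}$, and hence $X\le C\alpha_\pi^2$. The same argument for $\hat m$, with Lemma \ref{zres}(i), shows that $X=E\|r(V)\|^2$ satisfies $X\le B_\mu^2+C\lambda\sqrt{\kappa X}$. Hence $E\|r(V)\|^2\le C\alpha_\mu^2$.

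We also need to bound $r_a(0)$ at vaccinated cases. Let $\Lambda=4K_0\lambda$ and $f_a=\min\{r_a(0)^2,\Lambda^2\}$. By \eqref{graph} and \eqref{mudiff}, $|r_a(1)-r_a(0)|\le\Lambda/2$. It follows that $r_a(0)^2\le4r_a(V_a)^2+f_a$. By (A1),
\[
\eta\sum_af_a\le\sum_a(1-V_a)f_a+\sum_a(V_a-\pi_a)f_a\le\|r(V)\|^2+\sum_a(V_a-\pi_a)f_a .
\]
Since $f_a^2\le\Lambda^2f_a$, the quantity $X=E\sum_af_a$ satisfies $\eta X\le C\alpha_\mu^2+C\Lambda\sqrt{\kappa X}$. We conclude that
\begin{equation}\label{fits}
E\|\hat\pi-\pi\|^2\le C\alpha_\pi^2,\qquad E\|r(0)\|^2\le C\alpha_\mu^2 .
\end{equation}

\emph{Step 2: the outbreak-specific effects.} Let $g_a=(V_a-\pi_a)/\{p_a(1-\pi_a)\}$, and define $\hat g_a$ in the same way from $\hat\pi_a$. Then $|g_a|\le\eta^{-2}$, $|\hat g_a-g_a|\le\eta^{-3}|\hat\pi_a-\pi_a|$ and $\hat g_aV_a=V_a/p_a$. Substituting $Z_a-\hat m_a(0)=\varepsilon_a+V_a\{\mu_a(1)-\mu_a(0)\}-r_a(0)$ gives
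\begin{align*}
M(\hat\theta_I-\Theta_I)={}&\sum_a\frac{V_a-\pi_a}{p_a}\{\mu_a(1)-\mu_a(0)\}+\sum_ag_a\varepsilon_a\\
&+\sum_a(\hat g_a-g_a)\varepsilon_a-\sum_ag_ar_a(0)-\sum_a(\hat g_a-g_a)r_a(0).
\end{align*}
We bound the expected absolute values of the five sums in turn.
\begin{itemize}
\item The first is at most $C\sqrt M$, by Lemma \ref{vres} and \eqref{mudiff}.
\item The second is at most $C\sqrt M$, by Lemma \ref{zres}(iii).
\item The third is at most $C\lambda\sqrt\kappa\,\alpha_\pi$, by Lemma \ref{zres}(i) and \eqref{fits}.
\item The fourth is at most $C\sqrt\kappa\,\alpha_\mu$, by Lemma \ref{vres} and \eqref{fits}.
\item The fifth is at most $C\alpha_\pi\alpha_\mu$, by Cauchy--Schwarz and \eqref{fits}.
\end{itemize}
Each of the last three bounds is at most $CM\rho$. This proves the bound for $\Theta_I$. Next,
\[
M\{\hat\psi(v,v)-\Psi(v,v)\}=\sum_a\frac{1\{V_a=v\}}{p_a(v)}\,\varepsilon_a+\sum_a\frac{1\{V_a=v\}-\pi_a(v)}{p_a(v)}\,\mu_a(v).
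\]
Both sums are controlled by $C\|d\|^2$, by Lemma \ref{zres}(ii) and by Lemma \ref{vres} with $0\le\mu_a(v)\le d_a$. This gives the bound for $\Psi(v,v)$. The bound for $\Theta_C$ follows because $n_C\le n_I$.

\emph{Step 3: the population effects.} The statistic $M\hat\psi(v,v)$ is unbiased for $M\psi(v,v)$. As a function of $H^{\tau+s}$ it has coefficients $2d/\eta$, so its variance is at most $C_\tau\|d\|^2$ by Lemma \ref{prop}. In view of Result \ref{ident}, it remains to show that $\operatorname{Var}(M\Theta_I)\le C_\tau M$. It suffices to prove this for each of the daily contributions
\[
D_t=\sum_{a:\,T_a=t}\frac{\pi_a}{p_a}\{\mu_a(1)-\mu_a(0)\},\qquad t\le\tau .
\]

Fix $t$. Let $\partial_a\bar y_e^t$ be the value of $\bar y_e^t$ with record $a$ set to $(t,1)$, minus its value with that record set to $(t,0)$. For a product law $\nu=\bigotimes_i\nu_i$ on the records at day $t$ and a set $\mathcal I$ of people, define
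\[
\Phi_{\mathcal I}(\nu)=\sum_{a\in\mathcal I}\frac{\nu_a(t,1)}{p_a}\sum_eA_{ae}\,E_\nu[\partial_a\bar y_e^t],
\qquad c_j=\sum_e\sqrt{d_e}\,K_{ej}.
\]
Note that $\|c\|\le K_0\sqrt M$. Suppose that $\nu_a(t,1)\le\eta^{-1}\nu_a(t,0)$ for $a\in\mathcal I$. We claim that
\begin{equation}\label{claim}
\text{changing $\nu_j$ by $\delta$ in total variation changes $\Phi_{\mathcal I}(\nu)$ by at most $C\delta c_j$.}
\end{equation}
The term $a=j$, if present, changes by at most $\eta^{-1}\delta\sum_eA_{je}K_{ej}\le\eta^{-1}\delta c_j$. For the other terms, let
\[
\xi_a(x)=\frac1{p_a}\Big[1\{x_a=(t,1)\}-\frac{\nu_a(t,1)}{\nu_a(t,0)}1\{x_a=(t,0)\}\Big],
\qquad \Xi_e=\sum_{a\in\mathcal I\setminus\{j\}}A_{ae}\xi_a,
\]
with $0/0=0$. Those terms add up to $\sum_eE_\nu[\Xi_e\bar y_e^t]$. Under $\nu$ the $\xi_a$ are independent, centered and bounded by $\eta^{-2}$, so $E_\nu|\Xi_e|\le\eta^{-2}\sqrt{d_e}$. Since $\Xi_e$ does not involve record $j$, changing $\nu_j$ changes $E_\nu[\Xi_e\bar y_e^t]$ by at most $\delta K_{ej}E_\nu|\Xi_e|$. Summing over $e$ proves \eqref{claim}.

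Let $\nu^x$ be the law of $H^t$ given $H^{t-1}=x$. Then $E[D_t\mid H^{t-1}=x]=\Phi_{\{1,\dots,n\}}(\nu^x)$. Applying \eqref{claim} to one factor at a time shows that this function of $x$ has coefficients $CJ^\top c$. Lemma \ref{prop} gives $\operatorname{Var}E[D_t\mid H^{t-1}]\le C_\tau M$.

Within day $t$, $E[D_t\mid\F_{t,j}]$ is the sum of the realized terms with $a\le j$ and $\Phi_{\{j+1,\dots,n\}}(\nu)$. Here $\nu$ is $\nu^{H^{t-1}}$ with its first $j$ factors replaced by point masses at the realized records. By \eqref{mudiff} and \eqref{claim}, the outcome of step $(t,j)$ changes this quantity by at most $Cc_j$. Hence $\operatorname{Var}(D_t\mid H^{t-1})\le C\|c\|^2\le CM$. Adding the two variance bounds completes the proof.
\end{proof}

\subsection{Implementation}

The lists can be obtained by discretizing a model for the mechanism. For each candidate mechanism, $\pi$ is given by \eqref{q}, and $\mu$ is an expectation over the next $s$ days. In this subsection $\tau$ and $s$ are fixed.

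\begin{result}\label{par}
Suppose that the mechanism belongs to a known family indexed by a bounded subset of $\mathbb R^k$, with $k$ fixed. Suppose that every member satisfies (A1) and (A2) with fixed $\eta,R$, and that $\pi_a$ and $\mu_a(v)$ are Lipschitz in the parameter, with a constant polynomial in $n$. Then suitable lists give, on every network,
\[
E|\hat\theta_C-\theta_C|=O(n_C^{-1/2}),\qquad
E|\hat\theta_I-\theta_I|=O\Big(n_I^{-1/2}\Big\{1+\frac{\lambda\log n}{\sqrt M}\Big\}\Big).
\]
\end{result}

\begin{proof}
A parameter grid with polynomially small spacing gives $B_\pi,B_\mu\le1$ and $\kappa=O(\log n)$. So $\rho=O(\lambda\log n/M)$, which gives the second bound. For the first, let $w$ be a nonnegative unit eigenvector for $\lambda$. Then $\lambda w_i=\sum_jA_{ij}w_j\le\sqrt{d_i}$, and
\[
\lambda^3=\sum_{i,j}A_{ij}(\lambda w_i)(\lambda w_j)\le\sum_{i,j}A_{ij}\frac{d_i+d_j}2=\|d\|^2 .
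\]
Since $\|d\|\ge\sqrt n$, we get $\lambda\log n=O(\|d\|)$ and $\rho=O(n_C^{-1/2})$.
\end{proof}

The factor in braces is $O(\log n)$ on every network. It is bounded whenever $\lambda\le\sqrt M/\log n$, for example on all regular networks of degree at most $n/\log^2n$.

A parametric model is not required. \citet{OV} summarize a person's exposure by the numbers $U_i^t$ and $L_i^t$ of unvaccinated and vaccinated contacts who have been ill by day $t-b$. We can leave the dependence on these counts unspecified. Let $\Delta$ be the maximum degree and $\bar d=M/n$ the mean degree.

\begin{result}\label{nonpar}
Suppose that $\eta\le p_i\le1-\eta$ and
\[
h_i^t(v,H^{t-1})=\varphi_{t,v,X_i}(U_i^t/\Delta,\ L_i^t/\Delta),
\]
where the covariate $X_i$ takes values in a fixed finite set. Suppose that the unknown functions $\varphi:[0,1]^2\to[\eta,1-\eta]$ have a fixed Lipschitz constant. Then suitable lists give, on every network,
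\[
E|\hat\theta_C-\theta_C|+E|\hat\theta_I-\theta_I|=O\big((\Delta/\bar d)\,n^{-1/2}\big).
\]
\end{result}

\begin{proof}
Constants here may depend on all of the fixed quantities. Expression \eqref{q} is a Lipschitz function of finitely many hazards, all in $[\eta,1-\eta]$. So (A1) holds with a smaller constant, and (A2) holds with $W$ a constant multiple of $A/\Delta$. This matrix has bounded norm and bounded row sums.

A bounded class of functions on $[0,1]^2$ with a common Lipschitz constant has a uniform $\epsilon$-net, drawn from the class, with $\exp\{O(\epsilon^{-2})\}$ members \citep{KT}. Form the lists from all mechanisms whose functions $\varphi$ lie in this net. Then $\kappa=O(\epsilon^{-2})$. For the nearest such mechanism, $q$ and $\pi_a$ are within $O(\epsilon)$ of their true values.

Start this mechanism and the true one from the same records at step $(t,a)$, and couple them coordinate by coordinate. The vector $\omega^r$ of probabilities that their records disagree on day $r$ satisfies $\omega^t\le O(\epsilon)\mathbf1$ and $\omega^{r+1}\le J\omega^r+O(\epsilon)\mathbf1$. Its entries are therefore $O(\epsilon)$ through day $t+s$, and the two values of $\mu_a(v)$ differ by $O(\epsilon d_a)$.

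Thus $B_\pi=O(\epsilon\sqrt n)$ and $B_\mu=O(\epsilon\Delta\sqrt n)$. Taking $\epsilon=n^{-1/4}$ and using $\lambda\le\Delta$ gives $M\rho=O(\Delta\sqrt n)$. Also $\sqrt M\le\|d\|\le\Delta\sqrt n$. Now apply Result \ref{main}.
\end{proof}

The rate is root-$n$ whenever $\Delta=O(\bar d)$, including on the complete network. When $\Delta$ is bounded, the Lipschitz condition is no restriction, because the counts take boundedly many values.

\subsection{Hypothesis testing}

Let $H_0$ be the hypothesis that hazards depend on other people's records only through their days of onset. Under $H_0$ the vaccine may alter susceptibility, but it has no infectiousness effect.

\begin{result}\label{test}
Assume (A1), and suppose that some $\pi^*\in\Pi$ satisfies $\|\pi^*-\pi\|\le1$ almost surely. For $0<\alpha<1$, let $x=\log(4N/\alpha)$ and $\hat S=\|Z-\hat m(0)\|$. Reject $H_0$ when
\[
|\hat\theta_I|>2\eta^{-3}\sqrt{x/M}\,(1+\hat S^2/M).
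\]
This test has level at most $\alpha$ on every network, without (A2). If (A2) also holds, $B_\mu=O(\sqrt M)$, and $\alpha,\eta,R,s,\tau$ are fixed, then its power tends to one whenever $\sqrt{n_I}\,|\theta_I|/\kappa\to\infty$.
\end{result}

\begin{proof}
Under $H_0$, for fixed days of onset, the joint probability of the data factorizes over $V_1,\dots,V_n$. Given all days of onset, the vaccinations of the cases are therefore independent, with means $\pi_a$. So Lemma \ref{vres} holds for weights that depend on all days of onset and on the vaccinations of earlier cases. For such weights and fixed $z>0$, with probability at least $1-e^{-x}$,
\[
\sum_au_a(V_a-\pi_a)\le z\|u\|^2/8+x/z .
\]
Apply this with $z=2$ to $u=\pi'-\pi$ for each $\pi'\in\Pi$, and to $u=\pi-\pi^*$. Apply it with $z=\eta^2\sqrt{8x/M}$ to $u_a=\pm\{Z_a-m_a(0)\}/\{p_a(1-\pi_a)\}$ for each $m\in\M$. These are at most $4N$ inequalities, so all of them hold with probability at least $1-\alpha$.

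On that event, \eqref{basic} gives $\|\hat\pi-\pi\|^2\le3+4x\le7x$. Hence
\[
M|\hat\theta_I|\le\Big|\sum_ag_a\{Z_a-\hat m_a(0)\}\Big|+\eta^{-3}\sqrt{7x}\,\hat S
\le\eta^{-3}\sqrt x\Big(\frac1{\sqrt8}+\frac{\sqrt7}2\Big)\Big(\sqrt M+\frac{\hat S^2}{\sqrt M}\Big).
\]
The numerical factor is less than $2$, which proves the claim about the level.

Now assume (A2). Lemma \ref{zres} with a single nonzero weight gives $E[1\{T_a\le\tau\}\varepsilon_a^2]\le Cd_a$. Also $\hat S\le\|Z-m^*(V)\|+K_0\sqrt M$, by the definition of $\hat m$. Therefore
\begin{equation}\label{Shat}
E\hat S^2\le C(M+B_\mu^2).
\end{equation}
The rejection threshold is thus $O_P(\sqrt{\kappa/M})$. By Result \ref{main} and \eqref{graph}, $\hat\theta_I-\theta_I=O_P(\kappa/\sqrt M)$. The claim about power follows.
\end{proof}

\section{Effective sample size}

We now show that the two leading terms in Result \ref{main} cannot be improved on any network. In the examples of this section and the next, $p_i=1/2$, and illness occurs only on days $0$ and $b$. We call those ill on day $0$ \emph{seeds}. Every example satisfies (A1) with $\eta=1/4$.

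We use the standard two-point argument \citep[Chapter 2]{Tsy}. If two laws are within $\delta$ in total variation and their parameters differ by $g$, then every estimator has expected absolute error at least $g(1-\delta)/2$ under one of them. A Kullback--Leibler (KL) divergence of at most $1/8$ gives $\delta\le1/4$, by Pinsker's inequality. The KL divergence of Bernoulli$(1/2+u)$ from Bernoulli$(1/2)$ is at most $4u^2$.

\begin{result}\label{lower}
On every network there are mechanisms $P_0,P_C,P_I$ satisfying (A1) and (A2), with $\eta=1/4$ and $R=1$, such that every estimator $\tilde\theta$ satisfies
\[
\max_{P\in\{P_0,P_C\}}E_P|\tilde\theta-\theta_C|\ge\frac{n_C^{-1/2}}{50},\qquad
\max_{P\in\{P_0,P_I\}}E_P|\tilde\theta-\theta_I|\ge\frac{n_I^{-1/2}}{50}.
\]
\end{result}

\begin{proof}
Under $P_0$ all hazards on days $0$ and $b$ equal $1/2$, and both effects vanish.

Under $P_C$, change the hazard on day $0$ to $1/2-V_id_i/(4\|d\|)$. We can take $W=0$. The KL divergence from $P_0$ is at most $\sum_i\frac12\cdot4\{d_i/(4\|d\|)\}^2=1/8$. An ego is not a seed with probability at least $1/2$, and then falls ill on day $b$ with probability $1/2$. So
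\[
|\theta_C|\ge\frac1M\sum_ad_a\cdot\frac{d_a}{4\|d\|}\cdot\frac14=\frac{n_C^{-1/2}}{16}.
\]

Under $P_I$, change instead the hazard on day $b$ to $1/2-\sin(\gamma S_e)/4$, where
\[
\gamma=M^{-1/2},\qquad S_e=\sum_jA_{ej}1\{T_j=0\}(2V_j-1).
\]
We can take $W=\gamma A/2$, whose norm is at most $1/2$ by \eqref{graph}. Since $ES_e^2=d_e/2$, the KL divergence from $P_0$ is at most $\sum_e\gamma^2d_e/8=1/8$. For a tie $(a,e)$, let $S'$ be $S_e$ without the term $j=a$. Then
\[
E\,Y_{ae}(1,1)-E\,Y_{ae}(0,1)=-\tfrac18\sin(\gamma)\,E\cos(\gamma S').
\]
Because $d_e\le M/2$, we have $E\cos(\gamma S')\ge1-\gamma^2d_e/4\ge7/8$. Also $\sin\gamma\ge0.9\gamma$, since $\gamma\le2^{-1/2}$. Hence $|\theta_I|\ge n_I^{-1/2}/16$.

In both cases the two-point argument gives the constant $3/128$, which exceeds $1/50$.
\end{proof}

For any model consisting of a bounded number of mechanisms, we can take $B_\pi=B_\mu=0$ and $\kappa=O(1)$, and then $\rho=O(n_I^{-1/2})$. Results \ref{main} and \ref{lower} therefore match up to constants on every network. It is in this minimax sense that \eqref{ess} gives the effective sample sizes.

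On a regular network of degree $D$ they are $n$ and $nD$. On a star they are less than $4$ and $2(n-1)$. Additional ties thus help to estimate infectiousness, whereas unequal degrees hinder the estimation of contagion. The effect $\theta_I$ itself shrinks as the network becomes denser. If $W$ is a constant multiple of $A/D$, the first inequality in \eqref{mudiff} gives $\theta_I=O(1/D)$. For a correct parametric model, Result \ref{test} detects an effect of that order whenever $D=o(n/\log^2n)$.

\section{Relaxing some assumptions}\label{relax}

The vaccination probabilities need not be known. Replace them in Steps 3 and 4 of the procedure by estimates $\hat p_i\in[\eta,1-\eta]$. By Cauchy--Schwarz, this changes $\hat\psi(v,v)$ by at most $\eta^{-2}\|\hat p-p\|\,n_C^{-1/2}$. It changes $\hat\theta_I$ by at most $\eta^{-3}\|\hat p-p\|\,\hat S/M$. By \eqref{Shat}, the rates in Result \ref{main} continue to hold in probability if $\sum_i(\hat p_i-p_i)^2=O_P(1)$. This is the usual rate for a correct parametric model of vaccination.

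One might hope to keep the rates $n_C^{-1/2}$ and $n_I^{-1/2}$ without (A2), or without useful working models. This is impossible.

\begin{result}\label{need}
\begin{enumerate}
\item[(a)] Under (A1) and (A2) alone, $\theta_I$ has no uniformly consistent estimator, even when the network consists of disjoint pairs.
\item[(b)] Without (A2), $\theta_C$ has no uniformly consistent estimator on the complete network, even when the mechanism is known to be one of two.
\item[(c)] Let the network consist of disjoint cliques of a common size between $2$ and $\sqrt n$. Under (A1) and (A2), with $\pi$ known, the minimax error for $\theta_I$ is of order $n^{-1/2}$.
\end{enumerate}
\end{result}

\begin{proof}
(a) This is the selection problem described by \citet{HH}. In each pair, only the first member can be a seed, and the second can be infected only by the first. Give each pair a type $\sigma=\pm1$. The first member is a seed with probability $1/2+V\sigma/4$ and transmits with probability $1/2+\sigma/4$. Then $\theta_I=0$ for every assignment of types. Averaged over independent uniform types, the data have the same law as when the seed probability is $1/2$ and the transmission probability is $1/2+V/8$. The latter mechanism has $\theta_I=1/32$. All of these mechanisms satisfy (A2) with $R=1$.

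(b) Person $1$ is a seed with probability $\zeta\in\{1/4,3/4\}$. Every other person is a seed with probability $1/2-V_i/4$. The hazard on day $b$ is $1/2$ if person $1$ is a seed and $0$ otherwise. The two laws are at total variation distance $1/2$, while $\theta_C=-5\zeta/64+O(1/n)$.

(c) For the upper bound, use Result \ref{main} with $\Pi=\{\pi\}$ and $\M=\{0\}$, so that $B_\mu\le\|d\|$.

For the lower bound, let everyone be a seed with probability $1/2$. Let $S_k$ be the sum of $2V_j-1$ over the seeds of clique $k$. On day $b$, give that clique the hazard
\[
1/2+\beta_k-\zeta\sin(S_k/\sqrt n)/16,\qquad \zeta\in\{0,1\},\quad|\beta_k|\le1/4 .
\]
Then $\pi_a=1/2$, and we can take $W=A/(8\sqrt n)$. If $\zeta=0$, then $\theta_I=0$. If $\zeta=1$, the calculation in Result \ref{lower} shows that $\theta_I$ is of order $n^{-1/2}$ and does not depend on the $\beta_k$.

Draw the $\beta_k$ independently from the density $f(\beta)=4\cos^2(2\pi\beta)$ on $[-1/4,1/4]$. Since $\int\{(\sqrt f)'\}^2=4\pi^2<40$, shifting $f$ by $u$ moves $\sqrt f$ by at most $\sqrt{40}\,|u|$ in $L^2$. Given the records of day $0$, the value of $\zeta$ affects the data only by shifting each $\beta_k$. The squared Hellinger distance between the two mixtures is therefore at most $40\,E\sum_kS_k^2/(256n)=5/64$. Their total variation distance is less than $0.3$, and the two-point argument applies.
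\end{proof}

Part (c) shows that the gain from $n$ to $n_I$ on dense networks requires some knowledge of how the outcomes arise. It also shows that the term involving $B_\mu$ cannot be removed from $\rho$.

\section{Discussion}

The contagion and infectiousness effects can be estimated from one outbreak without separating pairs, modifying the estimands or restricting the degrees. The information in a network about the two effects is described by two different functions of its degree sequence.

Several limitations remain. Our assumptions differ from the GLM assumptions of \citet{OV}, and neither set implies the other. Like them, we rule out unmeasured confounding and unobserved infections. Our constants grow quickly with $s$ and, for the population effects, with $\tau$. The confidence intervals and the test will therefore be conservative, and we have not proved a normal approximation. The lists in Result \ref{nonpar} are too large to search exhaustively, and the rate there is smaller than $\theta_I$ only for degrees below about $\sqrt n$. Finally, we have not determined whether the logarithm in Result \ref{par} is needed on networks with $\lambda>\sqrt M/\log n$.

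\begin{thebibliography}{99}

\bibitem[Becker(1989)]{Becker}
Becker, N.~G. \emph{Analysis of Infectious Disease Data}. Chapman and Hall (1989).

\bibitem[Cai et~al.(2021a)]{CLC}
Cai, X., Loh, W.~W., and Crawford, F.~W. ``Identification of causal intervention effects under contagion.'' \emph{Journal of Causal Inference}, 9:9--38 (2021a).

\bibitem[Cai et~al.(2021b)]{CKC}
Cai, X., Kenah, E., and Crawford, F.~W. ``Causal identification of infectious disease intervention effects in a clustered population.'' arXiv:2105.03493 (2021b).

\bibitem[Dobrushin(1970)]{Dob}
Dobrushin, R.~L. ``Prescribing a system of random variables by conditional distributions.'' \emph{Theory of Probability and Its Applications}, 15:458--486 (1970).

\bibitem[Hahn(1998)]{Hahn}
Hahn, J. ``On the role of the propensity score in efficient semiparametric estimation of average treatment effects.'' \emph{Econometrica}, 66:315--331 (1998).

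\bibitem[Hoeffding(1963)]{Hoeff}
Hoeffding, W. ``Probability inequalities for sums of bounded random variables.'' \emph{Journal of the American Statistical Association}, 58:13--30 (1963).

\bibitem[Hudgens and Halloran(2006)]{HH}
Hudgens, M.~G. and Halloran, M.~E. ``Causal vaccine effects on binary postinfection outcomes.'' \emph{Journal of the American Statistical Association}, 101:51--64 (2006).

\bibitem[Kandiros et~al.(2026)]{KHS}
Kandiros, V., Harshaw, C., and S\"avje, F. ``A design-based minimax theory for network experiments.'' arXiv:2608.04909 (2026).

\bibitem[Karwa and Airoldi(2026)]{KA}
Karwa, V. and Airoldi, E.~M. ``Minimax designs and estimators for causal inference under network interference.'' arXiv:2611.08560 (2026).

\bibitem[Kenah(2015)]{Kenah}
Kenah, E. ``Semiparametric relative-risk regression for infectious disease transmission data.'' \emph{Journal of the American Statistical Association}, 110:313--325 (2015).

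\bibitem[Kish(1965)]{Kish}
Kish, L. \emph{Survey Sampling}. Wiley (1965).

\bibitem[Kolmogorov and Tikhomirov(1961)]{KT}
Kolmogorov, A.~N. and Tikhomirov, V.~M. ``$\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces.'' \emph{American Mathematical Society Translations, Series 2}, 17:277--364 (1961).

\bibitem[K\"ulske(2003)]{Kul}
K\"ulske, C. ``Concentration inequalities for functions of Gibbs fields with application to diffraction and random Gibbs measures.'' \emph{Communications in Mathematical Physics}, 239:29--51 (2003).

\bibitem[Li and Wager(2022a)]{LWa}
Li, S. and Wager, S. ``Random graph asymptotics for treatment effect estimation under network interference.'' \emph{Annals of Statistics}, 50:2334--2358 (2022a).

\bibitem[Li and Wager(2022b)]{LWb}
Li, S. and Wager, S. ``Network interference in micro-randomized trials.'' arXiv:2202.05356 (2022b).

\bibitem[Ogburn et~al.(2024)]{OSDV}
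Ogburn, E.~L., Sofrygin, O., D\'iaz, I., and van der Laan, M.~J. ``Causal inference for social network data.'' \emph{Journal of the American Statistical Association}, 119:597--611 (2024).

\bibitem[Ogburn and VanderWeele(2014)]{OV}
Ogburn, E.~L. and VanderWeele, T.~J. ``Vaccines, contagion, and social networks.'' arXiv:1403.1241 (2014). Published in \emph{Annals of Applied Statistics}, 11:919--948 (2017). We refer to the arXiv version.

\bibitem[Robins and Richardson(2010)]{RR}
Robins, J.~M. and Richardson, T.~S. ``Alternative graphical causal models and the identification of direct effects.'' In Shrout, P. (ed.), \emph{Causality and Psychopathology}. Oxford University Press (2010).

\bibitem[Tchetgen~Tchetgen et~al.(2021)]{TFS}
Tchetgen~Tchetgen, E.~J., Fulcher, I.~R., and Shpitser, I. ``Auto-g-computation of causal effects on a network.'' \emph{Journal of the American Statistical Association}, 116:833--844 (2021).

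\bibitem[Tchetgen~Tchetgen and Shpitser(2012)]{TS}
Tchetgen~Tchetgen, E.~J. and Shpitser, I. ``Semiparametric theory for causal mediation analysis: efficiency bounds, multiple robustness and sensitivity analysis.'' \emph{Annals of Statistics}, 40:1816--1845 (2012).

\bibitem[Tsybakov(2009)]{Tsy}
Tsybakov, A.~B. \emph{Introduction to Nonparametric Estimation}. Springer (2009).

\bibitem[van~der~Laan(2014)]{vdL}
van der Laan, M.~J. ``Causal inference for a population of causally connected units.'' \emph{Journal of Causal Inference}, 2:13--74 (2014).

\bibitem[VanderWeele et~al.(2012)]{VTH}
VanderWeele, T.~J., Tchetgen~Tchetgen, E.~J., and Halloran, M.~E. ``Components of the indirect effect in vaccine trials: identification of contagion and infectiousness effects.'' \emph{Epidemiology}, 23:751--761 (2012).

\bibitem[Wu and Xiao(2026)]{WX}
Wu, P. and Xiao, Z. ``Causal mediation analysis for network data with graph neural network.'' arXiv:2608.13274 (2026).

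\end{thebibliography}

\end{document}
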